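\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{con}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\wc}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of Asymptotic Normality for Rank-based Tail Estimators
under Asymptotic Dependence and Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint tail of two random variables can be estimated from ranks without
knowing whether the variables are asymptotically dependent or independent.
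Lalancette, Engelke and Volgushev (2021) proved limit theorems for the
non-parametric estimator and for M-estimators in this setting, with no
smoothness assumption on the limiting tail. We give a short proof of their
three bivariate theorems. Under asymptotic independence, the effect of ranking
is controlled by homogeneity and the H\'ajek--R\'enyi inequality. Under
asymptotic dependence, it is enclosed between two tangent planes of a concave
function. Deterministic and data-dependent thresholds are treated together, and
the logarithmic rate assumed in the original theorems is not needed.
\end{abstract}

\noindent\emph{MSC2020:} Primary 62G32; secondary 62F12, 62G20, 62G30.\\
\emph{Keywords:} Multivariate extremes, asymptotic independence, ranks,
M-estimation, hypi-convergence.

\section{Introduction}

Floods, storms and financial crashes do the most harm when several variables
are extreme together. For two random variables $X$ and $Y$ with continuous
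distribution functions $F_1$ and $F_2$, a flexible description of such events,
going back to \citet{LT1996,LT1997}, is the limit
\begin{equation}\label{eq:c}
c(x,y)=\lim_{t\downarrow0}\frac1{q(t)}\,
\PP\big(1-F_1(X)\le tx,\ 1-F_2(Y)\le ty\big),\qquad x,y\ge0.
\end{equation}
The variables are asymptotically dependent if $q(t)$ is of order $t$, and
asymptotically independent if $q(t)=o(t)$. The margins are unknown in practice,
so estimators of $c$ are built from ranks. The main theoretical difficulty is to
control the error that this introduces.

Under asymptotic dependence, estimating $c$ amounts to estimating the stable
tail dependence function, for which the theory starts with \citet{H1992}.
\citet{EKS2008,EKS2012} analyzed M-estimators without differentiability
assumptions, and \citet{BSV2014} introduced the hypi-metric to obtain process
convergence in the same generality. \citet{BCEV2026} give finite-sample
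linearizations on sets where the partial derivatives are regular. Under
asymptotic independence, \citet{DDFH2004} proved a functional limit theorem
for $c$ with continuous partial derivatives. This excludes such basic examples
as $c(x,y)=(xy)^\theta$, $1/2<\theta<1$.

\citet{LEV2021}, henceforth LEV, removed the smoothness assumption and deduced
that their M-estimator is asymptotically normal in both regimes. Under
asymptotic independence, their proof combines a spectral representation of $c$,
a logarithmic bound on $c$ near the axes, the weighted approximations of
\citet{CH1987}, and separate estimates on three regions. Under asymptotic
dependence, it passes through hypi-convergence and an analysis of
semicontinuous hulls. A further argument handles data-dependent thresholds.

We give a simpler proof of their main result on the M-estimator (LEV,
Theorem~3) and of the two process limits behind it (LEV, Theorems~1 and~2).
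Under asymptotic independence we use two elementary facts. Uniform order
statistics stay in a band with linear boundaries, and the increments of $c$
obey a bound of the same linear form. These replace the spectral
representation, the logarithmic bound and the weighted approximations. They
also remove the assumption that the error in \eqref{eq:c} is
$O(1/\log(1/t))$. Under asymptotic dependence, one pair of tangent inequalities
yields both the M-estimation result and hypi-convergence, and the former no
longer depends on the latter. The spatial extensions in LEV are not treated
here.

Several ingredients are not new. The initial decomposition is the usual one,
as in \citet{EKS2012} and LEV, and it includes the inversion argument of
\citet{V1972}. Linear bounds on order statistics are classical
\citep{SW1986}, and treating a strip along the boundary separately is familiar
from empirical copulas \citep{S2012}. Both halves of our increment bound have
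counterparts in LEV. We handle integrals by dominated convergence, following
\citet{EKS2012}, and the minimization by the argument of \citet{PP1989}. What
we add is the matching of the band to the increment bound at the scale of the
joint exceedance count, and the tangent-plane route to hypi-convergence.

Section~\ref{sec:mevt} describes the model, Section~\ref{sec:est} defines the
estimators, and Section~\ref{sec:results} states the results. The proofs are in
Sections~\ref{sec:proofs} and~\ref{sec:tech} of the Supplementary Material. They
use no result from LEV.

\section{Multivariate extreme value theory}\label{sec:mevt}

We write $z=(x,y)$, $|\cdot|$ for the Euclidean norm and
$\|f\|_T=\sup_{z\in[0,T]^2}|f(z)|$. Let $Q$ be the distribution function of
$(U,V)=(1-F_1(X),1-F_2(Y))$. For a positive scaling function $q$, a quantitative
form of \eqref{eq:c} is
\begin{equation}\label{eq:Q}
C_t(z):=\frac{Q(tx,ty)}{q(t)}=c(z)+O(q_1(t)),\qquad t\downarrow0,
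\end{equation}
with the normalization $c(1,1)=1$. The survival tail function $c$ is
non-decreasing in each argument and vanishes on the axes. It is homogeneous of
some order $\rho=1/\eta\ge1$ (Lemma~\ref{lem:rv}). Since $U$ and $V$ are
uniform,
\begin{equation}\label{eq:lip}
|C_t(z')-C_t(z)|\le\frac t{q(t)}\big(|x'-x|+|y'-y|\big).
\end{equation}

Put $\chi=\lim_{t\downarrow0}q(t)/t$, so that asymptotic independence means
$\chi=0$. If $\chi>0$, then $\chi c(x,y)=x+y-\ell(x,y)$, where the stable tail
dependence function $\ell$ is convex and homogeneous of order one
\citep[Proposition~6.1.21]{DF2006}. Thus $c$ is concave, and it is Lipschitz by
\eqref{eq:lip}. In this case let $\dot c=(\dot c_1,\dot c_2)$, where $\dot c_1$
is the left derivative in $x$ (the right derivative if $x=0$) and $\dot c_2$ is
the right derivative in $y$. The value at the origin has no effect on the
results, and we set $\dot c(0,0)=\dot c(1,0)$. If $\chi=0$, we set $\dot c=0$.

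\section{Estimation}\label{sec:est}

\subsection{Non-parametric estimators of survival tail functions}

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$, with marginal
ranks $R_i^X$ and $R_i^Y$, and let
\[
\hat Q_n(u,v)=\frac1n\sum_{i=1}^n
\Ind{R_i^X\ge n+1-\lfloor nu\rfloor,\ R_i^Y\ge n+1-\lfloor nv\rfloor}.
\]
Fix a sequence $k\to\infty$ with $k/n\to0$, and put $m=nq(k/n)$. Throughout,
$\hat k$ is any positive random sequence with $\hat k/k\to1$ in probability.
This includes both choices considered in LEV. One is $\hat k=k$. The other is a
solution of $n\hat Q_n(\hat k/n,\hat k/n)=m$; see the end of
Section~\ref{sec:expansion}. Define
\[
\hat c_n(x,y)=\frac{\hat Q_n(\hat kx/n,\hat ky/n)}{q(\hat k/n)},\qquad
W_n=\sqrt m\,(\hat c_n-c).
\]

\subsection{M-estimation in parametric model classes}

Suppose that $c=c_{\theta_0}$ belongs to a family
$\{c_\theta:\theta\in\Theta\}$, $\Theta\subseteq\R^p$. Fix $T\in(0,\infty)$ and
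an integrable function $g:[0,T]^2\to\R^r$. All integrals are Lebesgue integrals
over $[0,T]^2$. The M-estimator $(\hat\theta_n,\hat\zeta_n)$ minimizes over
$\Theta\times(0,\infty)$ the norm of
\[
\Psi_n^*(\theta,\zeta)=\zeta\int gc_\theta-
\int g(x,y)\,\hat Q_n(\hat kx/n,\hat ky/n)\,dx\,dy.
\]
It is enough that the infimum is attained up to $o_P(\sqrt m/n)$. The parameter
$\zeta$ stands in for the unknown factor $q(\hat k/n)$.

\section{Theoretical results}\label{sec:results}

\begin{con}\label{con}
(i) Relation \eqref{eq:Q} holds at every $z\in[0,\infty)^2$, and uniformly on
$\mathcal S^+=\{z\in[0,\infty)^2:|z|=1\}$. The function $q_1$ is non-decreasing,
with $q_1(t)\to0$ and $q_1(2t)=O(q_1(t))$ as $t\downarrow0$. The limit
$\chi\in[0,1]$ exists.

(ii) As $n\to\infty$, $m\to\infty$ and $\sqrt m\,q_1(k/n)\to0$.
\end{con}

\begin{rem}\label{rem:con}
These are the assumptions under which LEV prove their theorems, without their
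requirement $q_1(t)=O(1/\log(1/t))$. They state the two regularity properties
of $q_1$ in their Lemma~S2(ii), which their proofs use to extend \eqref{eq:Q}
from $\mathcal S^+$ to compact sets. These properties cannot simply be omitted;
see Section~\ref{sec:example}. If \eqref{eq:Q} is instead assumed to hold
locally uniformly and $\hat k=k$, our proofs apply to any $q_1\to0$.
\end{rem}

\subsection{Asymptotic theory for non-parametric estimators}

Let $(W(x,y),W^{(1)}(x),W^{(2)}(y))$ be a continuous centered Gaussian process
whose covariance between the points $z$ and $z'$ is
\[
\Lambda(z,z')=\begin{bmatrix}
c(x\wedge x',y\wedge y')&\chi c(x\wedge x',y)&\chi c(x,y\wedge y')\\
\chi c(x\wedge x',y')&\chi(x\wedge x')&\chi^2c(x,y')\\
\chi c(x',y\wedge y')&\chi^2c(x',y)&\chi(y\wedge y')
\end{bmatrix},
\]
and put $B=W-\dot c_1W^{(1)}-\dot c_2W^{(2)}$. If $\chi=0$, then $B=W$.

\begin{thm}[Asymptotic normality of $\hat c_n$ under asymptotic independence]
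\label{thm:AI}
If Condition~\ref{con} holds with $\chi=0$, then $W_n\wc W$ in
$\ell^\infty([0,T]^2)$ for every $T<\infty$.
\end{thm}

\begin{rem}[Idea of the proof]
For any $j$ between $1$ and $n$, ranking moves all thresholds by an absolute
amount of order $\sqrt j$ observations plus a relative amount of order
$1/\sqrt j$. The first displacement changes the expected joint count by at most
order $\sqrt j$, because the margins are uniform. The second changes it by order
$mc/\sqrt j$, because $c$ is homogeneous. In a strip along an axis where
$c\le\gamma$, the choice $j=\gamma m$ makes both of order $\sqrt{\gamma m}$,
which is small compared with $\sqrt m$. Away from the axis the relative
displacement is of order $1/\sqrt k=o(1/\sqrt m)$.
\end{rem}

Under asymptotic dependence $B$ may be discontinuous. For a bounded function
$f$ on $[0,T]^2$, let $f_\wedge$ and $f_\vee$ be its lower and upper
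semicontinuous hulls. By Proposition~2.1 of \citet{BSV2014}, $f_n\to f$ in the
hypi-semimetric if and only if, at every $z\in[0,T]^2$,
\begin{itemize}
\item[(H1)] $f_\wedge(z)\le\liminf f_n(z_n)\le\limsup f_n(z_n)\le f_\vee(z)$ for
all sequences $z_n\to z$;
\item[(H2)] each of $f_\wedge(z)$ and $f_\vee(z)$ equals $\lim f_n(z_n)$ for
some sequence $z_n\to z$.
\end{itemize}
The associated metric space of equivalence classes is denoted by
$(L^\infty([0,T]^2),d_{\rm hypi})$.

\begin{thm}[Asymptotic normality of $\hat c_n$ under asymptotic dependence]
\label{thm:AD}
If Condition~\ref{con} holds with $\chi>0$, then $W_n\wc B$ in
$(L^\infty([0,T]^2),d_{\rm hypi})$ for every $T<\infty$.
\end{thm}

\subsection{Asymptotic theory for M-estimators}

Define $\Psi(\theta,\sigma)=\sigma\int gc_\theta-\int gc$ on
$\Theta\times(0,\infty)$, and let
\[
A=\iint g(z)g(z')^\top\,\EE[B(z)B(z')]\,dz\,dz'
\]
be the covariance matrix of $\int gB$. A zero of $\Psi$ is well separated if
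$|\Psi|$ is bounded away from $0$ outside each of its neighborhoods.
Differentiability at a point includes, as usual, that the point is interior to
the domain.

\begin{thm}[Asymptotic normality of $\hat\theta_n$]\label{thm:M}
Let Condition~\ref{con} hold, with any $\chi\in[0,1]$. Suppose that
$(\theta_0,1)$ is a well separated zero of $\Psi$, and that $\Psi$ is
differentiable there with Jacobian $J$ of rank $p+1$. Then
\[
\sqrt m\,\Big\{\Big(\hat\theta_n,\frac{\hat\zeta_n}{q(\hat k/n)}\Big)
-(\theta_0,1)\Big\}\wc N(0,\Sigma),\qquad
\Sigma=(J^\top J)^{-1}J^\top AJ(J^\top J)^{-1}.
\]
\end{thm}

\begin{rem}
For $\hat k=k$ the last coordinate is $n\hat\zeta_n/m$, as written in LEV. When
$k$ is replaced by $\hat k$, the replacement must also be made in the
normalization $m/n=q(k/n)$ of $\hat\zeta_n$. Indeed, if $\chi=0$ and
$n\hat Q_n(\hat k/n,\hat k/n)=m$, then $(m/n)/q(\hat k/n)=\hat c_n(1,1)$.
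Keeping $m/n$ would therefore add $-W(1,1)$ to the last coordinate of the limit.
The limit of $\hat\theta_n$ is not affected.
\end{rem}

\bigskip
\begin{center}SUPPLEMENTARY MATERIAL\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

Section~\ref{sec:proofs} proves the theorems from five lemmas, which are proved
in Section~\ref{sec:tech}. Section~\ref{sec:example} contains the example
mentioned in Remark~\ref{rem:con} and is not needed for the proofs.

\section{Proofs of main results}\label{sec:proofs}

\subsection{An expansion common to both regimes}\label{sec:expansion}

Put $t=k/n$, $\hat t=\hat k/n$ and $\lambda=\hat k/k$, and note that
$m/k=q(t)/t\to\chi$. Let $U_i=1-F_1(X_i)$ and $V_i=1-F_2(Y_i)$ have order
statistics $U_{n,i}$ and $V_{n,i}$, taken to be $0$ for $i=0$ and $1$ for $i>n$.
Define
\[
u_n(x)=U_{n,\lfloor\hat kx\rfloor}/\hat t,\quad
v_n(y)=V_{n,\lfloor\hat ky\rfloor}/\hat t,\quad
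\tau_n(z)=(u_n(x),v_n(y)),\quad \beta_n=\sqrt m\,(\tau_n-\id).
\]
Remainders below are uniform on $[0,T]^2$, and we freely restrict to events
whose probability tends to one, such as $\{1/2\le\lambda\le2\}$.

Lemma~\ref{lem:band} provides a tight family of random variables $Z_n(j)$,
$1\le j\le n$, such that
\begin{equation}\label{eq:band}
|u_n(x)-x|\le Z_n(j)\Big(\frac{\sqrt j}{\hat k}+\frac x{\sqrt j}\Big),
\qquad 0\le x\le T.
\end{equation}
The same holds for $v_n$. The choice $j=k$ gives
\begin{equation}\label{eq:tau}
\|\tau_n-\id\|_T=O_P(k^{-1/2}),
\end{equation}
so we may assume that $\tau_n$ maps $[0,T]^2$ into $[0,2T]^2$. Next, let
\begin{gather*}
H_n(z)=\frac1{\sqrt m}\sum_{i=1}^n\big(\Ind{U_i\le tx,V_i\le ty}-Q(tx,ty)\big),\\
H_n^{(1)}(x)=\frac{\sqrt m}k\sum_{i=1}^n\big(\Ind{U_i\le tx}-tx\big),\qquad
H_n^{(2)}(y)=\frac{\sqrt m}k\sum_{i=1}^n\big(\Ind{V_i\le ty}-ty\big).
\end{gather*}
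These processes involve no ranks. By Lemma~\ref{lem:clt}, they converge jointly
on every square to the continuous process $(W,W^{(1)},W^{(2)})$. A uniformly
$o_P(1)$ change in their arguments therefore changes them by $o_P(1)$.

Almost surely there are no ties, and then $n\hat Q_n(\hat tx,\hat ty)$ counts
the indices with $U_i\le\hat tu_n(x)$ and $V_i\le\hat tv_n(y)$. Hence
\begin{equation}\label{eq:exact}
\hat c_n(z)=C_{\hat t}(\tau_n(z))
+\frac{q(t)}{q(\hat t)}\,\frac{H_n(\lambda\tau_n(z))}{\sqrt m}.
\end{equation}
By Lemma~\ref{lem:rv},
$\sqrt m\,\|C_{\hat t}-c\|_{2T}=O_P(\sqrt m\,q_1(2t))=o_P(1)$, and
$q(\hat t)/q(t)=C_t(\lambda,\lambda)/C_{\hat t}(1,1)$ tends to $1$ in
probability. It follows that
\begin{equation}\label{eq:exp}
W_n=H_n+S_n+o_P(1),\qquad S_n:=\sqrt m\,(c\circ\tau_n-c).
\end{equation}
Exactly $\lfloor\hat kx\rfloor$ of the $U_i$ are at most $\hat tu_n(x)$, so
$H_n^{(1)}(\lambda u_n(x))=-\lambda\sqrt m\,(u_n(x)-x)+O(\sqrt m/k)$. Together
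with the analogous identity for $v_n$, this gives
\begin{equation}\label{eq:beta}
\beta_n=-(H_n^{(1)},H_n^{(2)})+o_P(1).
\end{equation}

Finally, \eqref{eq:tau} and \eqref{eq:exact} with $\hat k=k$ show that
$n\hat Q_n(at,at)/m\to a^\rho$ in probability for each $a>0$. Taking
$a=1\pm\eps$ and using monotonicity, we see that any solution of
$n\hat Q_n(\hat k/n,\hat k/n)=m$ satisfies $\hat k/k\to1$ in probability, as
claimed in Section~\ref{sec:est}.

\subsection{Proof of Theorem~\ref{thm:AI}}

By \eqref{eq:exp} it suffices to show that $\|S_n\|_T=o_P(1)$. We change one
coordinate at a time. The two are treated alike, so it is enough to prove that
\[
D_n(x):=\sqrt m\sup_{y\le2T}|c(u_n(x),y)-c(x,y)|
\]
tends to zero in probability, uniformly in $x\le T$. By Lemmas~\ref{lem:incr}
and~\ref{lem:rv}, any bound $|u_n(x)-x|\le a+bx$ with $a,b\ge0$ implies
\begin{equation}\label{eq:key}
D_n(x)\le\frac k{\sqrt m}\,a+\rho\sqrt m\,b\;c(x\vee u_n(x),2T)+o(1),
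\end{equation}
where the $o(1)$ term is $2\sqrt m\,\|C_t-c\|_{2T}$. Fix $\gamma\in(0,1)$. Since
$c$ is continuous and $c(0,2T)=0$, there is a $\delta\in(0,T)$ with
$c(2\delta,2T)\le\gamma$.

For $x\ge\delta$, take $a=0$ and $b=\|\tau_n-\id\|_T/\delta$. By \eqref{eq:tau}
and since $m/k\to0$,
\[
\sup_{\delta\le x\le T}D_n(x)=O_P(\sqrt{m/k})+o(1)=o_P(1).
\]
For $x\le\delta$, we may assume by \eqref{eq:tau} that $u_n(x)\le2\delta$. Take
$a$ and $b$ from \eqref{eq:band} with $j=\gamma m$. Then \eqref{eq:key} gives
\[
\sup_{x\le\delta}D_n(x)
\le Z_n(\gamma m)\Big(\frac k{\hat k}\sqrt\gamma
+\frac{\rho\gamma}{\sqrt\gamma}\Big)+o(1)
\le(2+\rho)\sqrt\gamma\,Z_n(\gamma m)+o(1).
\]
Consequently, for every $\eps>0$,
\[
\limsup_{n\to\infty}\PP\Big(\sup_{x\le T}D_n(x)>2\eps\Big)
\le\sup_{n,j}\PP\Big(Z_n(j)>\frac\eps{(2+\rho)\sqrt\gamma}\Big).
\]
By tightness, the right-hand side tends to zero as $\gamma\downarrow0$.\qed

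\subsection{Proof of Theorem~\ref{thm:M}}

We first show that $G_n:=\int gW_n\wc\int gB\sim N(0,A)$. If $\chi=0$, this
follows from Theorem~\ref{thm:AI}. If $\chi>0$, Lemma~\ref{lem:tangent}(i) gives
$(\dot c\circ\tau_n)\cdot\beta_n\le S_n\le\dot c\cdot\beta_n$, and so
\[
\int|g|\,|S_n-\dot c\cdot\beta_n|
\le\|\beta_n\|_T\int|g|\,|\dot c\circ\tau_n-\dot c|.
\]
The first factor is $O_P(1)$ by \eqref{eq:beta}. The function $\dot c$ is
bounded and continuous almost everywhere, so the expectation of the second
factor tends to zero by \eqref{eq:tau}, Fubini's theorem and dominated
convergence. By \eqref{eq:exp} and \eqref{eq:beta},
\[
G_n=\int g\,\big(H_n-\dot c_1H_n^{(1)}-\dot c_2H_n^{(2)}\big)+o_P(1)\wc\int gB.
\]

Now write $\xi_0=(\theta_0,1)$ and
$\hat\xi=(\hat\theta_n,\hat\zeta_n/q(\hat t))$. Since
$\Psi_n^*(\theta,\sigma q(\hat t))=q(\hat t)\{\Psi(\theta,\sigma)-G_n/\sqrt m\}$,
the point $\hat\xi$ minimizes $|\sqrt m\,\Psi(\xi)-G_n|$ up to $o_P(1)$.
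Comparison with $\xi_0$ gives
$\sqrt m\,|\Psi(\hat\xi)|\le2|G_n|+o_P(1)=O_P(1)$. As the zero is well
separated, $\hat\xi\to\xi_0$ in probability. As $J$ has full rank,
$|\Psi(\xi)|$ is at least a positive multiple of $|\xi-\xi_0|$ near $\xi_0$.
Therefore $\hat h:=\sqrt m\,(\hat\xi-\xi_0)=O_P(1)$.

Let $h^*=(J^\top J)^{-1}J^\top G_n$, which is also $O_P(1)$. Comparing $\hat\xi$
with $\xi_0+h^*/\sqrt m$ and linearizing $\Psi$ at $\xi_0$, we obtain
$|J\hat h-G_n|\le|Jh^*-G_n|+o_P(1)$. The vector $Jh^*-G_n$ is orthogonal to the
range of $J$, so
\[
|J(\hat h-h^*)|^2=|J\hat h-G_n|^2-|Jh^*-G_n|^2\le o_P(1).
\]
Thus $\hat h=h^*+o_P(1)\wc N(0,\Sigma)$.\qed

\subsection{Proof of Theorem~\ref{thm:AD}}

Put $h_n=W_n-S_n$. By \eqref{eq:exp} and \eqref{eq:beta}, $(h_n,\beta_n)$
converges weakly in the supremum norm to $(W,-(W^{(1)},W^{(2)}))$. By the
extended continuous mapping theorem \citep[Theorem~1.11.1]{VW1996}, it suffices
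to prove the following deterministic statement. Let $(h_n,\beta_n)\to(h,\beta)$
uniformly on $[0,T]^2$, where $h$ and $\beta$ are continuous, $\beta(0)=0$, and
$\tau_n=\id+\beta_n/\sqrt m$ takes values in $[0,\infty)^2$. Then
\[
f_n:=h_n+\sqrt m\,(c\circ\tau_n-c)\quad\text{hypi-converges to}\quad
f:=h+\dot c\cdot\beta.
\]

Let $\bar\tau_n(z)$ equal $\tau_n(z)$ if this point lies in $[0,T]^2$, and
otherwise let it be the point where the ray through $\tau_n(z)$ leaves the
square. Then $\bar\tau_n\to\id$ uniformly and
$\dot c\circ\bar\tau_n=\dot c\circ\tau_n$. Since $\dot c$ is bounded and $h$,
$\beta$ are uniformly continuous, Lemma~\ref{lem:tangent}(i) gives
\[
f\circ\bar\tau_n-o(1)\le f_n\le f+o(1)\qquad\text{uniformly on }[0,T]^2.
\]
This implies (H1). In particular, $f_n\to f$ at each continuity point of $f$.

The function $f$ is continuous at the origin, because $\beta(0)=0$. By
Lemma~\ref{lem:tangent}(ii), every point $z$ of the square is therefore a limit
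of continuity points of $f$ along which $f$ tends to $f(z)$. It follows that
$f_\wedge(z)=\lim_if(z^i)$ for some continuity points $z^i\to z$. Since
$f_n(z^i)\to f(z^i)$ for each $i$, we get $f_n(z^{i(n)})\to f_\wedge(z)$ if
$i(n)\to\infty$ slowly enough. The same argument applies to $f_\vee(z)$, which
proves (H2).\qed

\section{Technical results used in Section~\ref{sec:proofs}}\label{sec:tech}

Condition~\ref{con} is in force throughout this section. The first two lemmas
are the ones on which Theorem~\ref{thm:AI} turns.

\begin{lemm}\label{lem:band}
The random variables
\[
Z_n(j)=\sqrt j\sup_{0\le s\le n}\frac{|nU_{n,\lfloor s\rfloor}-s|}{s+j},
\qquad n\ge1,\ j\in[1,n],
\]
form a tight family, that is, $\sup_{n,j}\PP(Z_n(j)>K)\to0$ as $K\to\infty$.
\end{lemm}

\begin{proof}
We may write $U_{n,i}=\Gamma_i/\Gamma_{n+1}$, where $\Gamma_i$ is the $i$th
partial sum of independent standard exponential variables and $\Gamma_0=0$. The
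inequality of \citet{HR1955} states that partial sums $M_i$ of independent
centered variables with unit variance satisfy
$\PP(\sup_i|M_i|/b_i>K)\le K^{-2}\sum_ib_i^{-2}$ for any positive
non-decreasing sequence $b_i$. Hence
$N(j)=\sqrt j\sup_{i\ge1}|\Gamma_i-i|/(i+j)$ satisfies
\[
\PP(N(j)>K)\le\frac j{K^2}\sum_{i\ge1}\frac1{(i+j)^2}\le\frac1{K^2}.
\]
With $R=n/\Gamma_{n+1}$ and $i=\lfloor s\rfloor$, we have
$|nU_{n,i}-s|\le R|\Gamma_i-i|+|R-1|s+1$. Thus
\[
Z_n(j)\le R\,N(j)+\sqrt n\,|R-1|+1,
\]
and $\sqrt n\,(R-1)$ is tight by the central limit theorem.
\end{proof}

\begin{lemm}\label{lem:incr}
Let $x,x',y\in[0,T]$ and $a,b\ge0$ satisfy $|x'-x|\le a+bx$. Then for all $t$,
\[
|c(x',y)-c(x,y)|\le\frac t{q(t)}\,a+\rho b\,c(x\vee x',y)+2\|C_t-c\|_T.
\]
The same holds with the two arguments of $c$ exchanged.
\end{lemm}

\begin{proof}
Let $x_-=x\wedge x'$ and $x_+=x\vee x'$, where we may assume $x_+>0$. Put
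$s=\max(x_-/x_+,1-b)\in[0,1]$. Then $1-s\le b$ and $x_-\le sx_+\le x_-+a$. By
monotonicity, homogeneity and Bernoulli's inequality,
\[
c(x_+,y)-c(sx_+,y)\le c(x_+,y)-c(sx_+,sy)=(1-s^\rho)\,c(x_+,y)
\le\rho b\,c(x_+,y).
\]
By \eqref{eq:lip}, $c(sx_+,y)-c(x_-,y)\le at/q(t)+2\|C_t-c\|_T$. Add the two
bounds.
\end{proof}

\begin{lemm}\label{lem:tangent}
Let $\chi>0$. Then $\dot c$ is bounded, constant on open rays from the origin
and continuous almost everywhere. Moreover:
\begin{itemize}
\item[(i)] $\dot c(z')\cdot(z'-z)\le c(z')-c(z)\le\dot c(z)\cdot(z'-z)$ for all
$z,z'\in[0,\infty)^2$;
\item[(ii)] every non-zero $z\in[0,T]^2$ is a limit of continuity points
$z^i\in[0,T]^2$ of $\dot c$ with $\dot c(z^i)\to\dot c(z)$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $c(z)=(x+y)\psi(w)$, where $w=y/(x+y)$ and $w=0$ at the origin. The
function $\psi(w)=c(1-w,w)$ is concave and Lipschitz on $[0,1]$, and it vanishes
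at both endpoints. Let $\psi'$ be its right derivative on $[0,1)$ and its left
derivative at $1$. Then $\psi'$ is bounded and monotone, right-continuous on
$[0,1)$ and continuous at $1$. Decreasing $x$ or increasing $y$ does not
decrease $w$, so our conventions for $\dot c$ give
\[
\dot c(z)=\big(\psi(w)-w\psi'(w),\ \psi(w)+(1-w)\psi'(w)\big).
\]
As $\psi'$ has at most countably many jumps, the first assertions follow. For
(ii), if $w=1$ take $z^i=z$. Otherwise choose continuity points $w_i\downarrow w$
of $\psi'$, and points $z^i\to z$ of the square on the corresponding rays.

Multiplying $\psi(w')\le\psi(w)+\psi'(w)(w'-w)$ by $x'+y'$ gives
$c(z')\le\dot c(z)\cdot z'$, with equality for $z'=z$. This is the upper bound
in (i). The lower bound follows by exchanging $z$ and $z'$.
\end{proof}

The last two lemmas are standard in nature, and we prove them for completeness.

\begin{lemm}\label{lem:clt}
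For every $T$, $(H_n,H_n^{(1)},H_n^{(2)})\wc(W,W^{(1)},W^{(2)})$ in
$\ell^\infty([0,T]^2)^3$, and the limit has continuous sample paths.
\end{lemm}

\begin{proof}
We use the central limit theorem for changing classes
\citep[Theorem~19.28]{V1998}. It states that the empirical processes of
pointwise measurable classes $\{f_{n,s}\}$, indexed by a totally bounded metric
space and with envelopes $E_n$, converge to a tight Gaussian process under the
following conditions.
\begin{itemize}
\item[(a)] The covariances converge, and
$\sup_{d(s,s')<\delta_n}\EE(f_{n,s}-f_{n,s'})^2\to0$ whenever $\delta_n\to0$.
\item[(b)] $\EE E_n^2=O(1)$, and $\EE E_n^2\Ind{E_n>\eps\sqrt n}\to0$ for all
$\eps>0$.
\item[(c)] The uniform entropy integrals over $(0,\delta_n)$ tend to zero
whenever $\delta_n\to0$. This holds for VC classes of bounded index.
\end{itemize}
Take the functions
\[
\sqrt{n/m}\,\Ind{u\le tx,v\le ty},\qquad
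\frac{\sqrt{nm}}k\Ind{u\le tx},\qquad\frac{\sqrt{nm}}k\Ind{v\le ty},
\]
indexed by the disjoint union of $[0,T]^2$ and two copies of $[0,T]$. They are
multiples of indicators of quadrants and half-planes, so measurability and (c)
hold. Their means are $O(\sqrt{m/n})=o(1)$. Their product moments are the
entries of $\Lambda$ with $(c,\chi)$ replaced by $(C_t,m/k)$. These converge
uniformly to the continuous entries of $\Lambda$, which gives (a). The sum of
the three functions at $x=y=T$ is an envelope with bounded second moment, and
$E_n/\sqrt n\le1/\sqrt m+2\sqrt m/k\to0$. This gives (b).

A tight Gaussian process has continuous paths for its standard deviation
semimetric \citep[Example~1.5.10]{VW1996}. Since $\Lambda$ is continuous, the
paths are continuous in the usual sense.
\end{proof}

\begin{lemm}\label{lem:rv}
The function $c$ is continuous and homogeneous of some order $\rho\ge1$, and
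$\|C_t-c\|_T=O(q_1(t))$ as $t\downarrow0$ for every $T$.
\end{lemm}

\begin{proof}
For $a>0$ we have $q(at)/q(t)=C_t(a,a)/C_{at}(1,1)\to c(a,a)$, and hence
$c(az)=c(a,a)c(z)$. So $a\mapsto c(a,a)$ is multiplicative and monotone, and
equals $a^\rho$ for some $\rho$. As $q(t/2)/q(t)\to2^{-\rho}$ and $q(t)=O(t)$,
we must have $\rho\ge1$.

For uniformity we use the classical Baire category argument from the theory of
regular variation \citep[cf.][]{BGT1987}. The function
$L(t)=\log\{Q(t,t)/t^\rho\}$ is continuous, and \eqref{eq:Q} gives
$L(at)-L(t)=O(q_1(t))$ for each $a$. Thus the closed sets
\[
\{a\in[1/2,1]:|L(at)-L(t)|\le Nq_1(t)\text{ for all }t\le1/N\},\qquad N\ge1,
\]
cover $[1/2,1]$, and one of them contains an interval $[a_0a_1,a_1]$ with
$a_0<1$. Comparing both $L(at)$ and $L(t)$ with $L(t/a_1)$ gives
$|L(at)-L(t)|\le2Nq_1(2t)=O(q_1(t))$, uniformly in $a\in[a_0,1]$. Any
$a\in(0,1]$ is a product of $O(\log(e/a))$ such factors. Since $q_1$ is monotone
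and $q(t)=Q(t,t)\{1+O(q_1(t))\}$, there is a constant $K$ such that, for small
$t$,
\[
\Big|\log\frac{q(at)}{a^\rho q(t)}\Big|\le Kq_1(t)\log(e/a),\qquad0<a\le1.
\]
Once $Kq_1(t)\le1/2$, the inequality $|e^w-1|\le|w|e^{|w|}$ yields
\[
|q(at)/q(t)-a^\rho|\le Kq_1(t)\,a^\rho(e/a)^{1/2}\log(e/a)=O(q_1(t))
\]
uniformly in $a\in(0,1]$. By taking reciprocals and using
$q_1(2t)=O(q_1(t))$, the bound $O(q_1(t))$ extends to $a\in(0,2T]$. Therefore,
uniformly in such $a$ and in $z\in\mathcal S^+$,
\[
C_t(az)=\frac{q(at)}{q(t)}\,C_{at}(z)=a^\rho c(z)+O(q_1(t))=c(az)+O(q_1(t)).
\]
Finally, $c$ is continuous as a locally uniform limit of continuous functions.
\end{proof}

\section{Proof of the claim in Remark~\ref{rem:con}}\label{sec:example}

We show that Theorem~\ref{thm:AI} can fail if the regularity of $q_1$ is
omitted, even when $q_1(t)=O(1/\log(1/t))$. For $j\ge10$ let $t_j=4^{-j}$ and
$I_j=[1/2+1/j,\,1/2+2/j]^2$. Start from the uniform law on $[0,1]^2$, and spread
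the mass of each square $t_jI_j$ uniformly along its main diagonal. The margins
remain uniform. The difference $Q(u,v)-uv$ vanishes outside these squares. On
$t_jI_j$ it lies between $0$ and $t_j^2/(4j^2)$, with the maximum at the center.

Take $q(t)=t^2$ and $c(x,y)=xy$. Then $\|C_t-c\|_T=O(1/\log(1/t))$ for every
$T$. Moreover, $C_{t_j}=c$ outside the squares $4^{j-i}I_i$, $i\ge10$. These
miss $\mathcal S^+$, and they miss any fixed point once $j$ is large. So
\eqref{eq:Q} holds pointwise, and uniformly on $\mathcal S^+$, with
$q_1(t_j)=t_j^2$ and $q_1(t)=1/\log(1/t)$ for all other $t$.

Along $n=t_j^{-4}$ take $\hat k=k=t_j^{-3}$. Then $m=t_j^{-2}\to\infty$ and
$\sqrt m\,q_1(k/n)=t_j\to0$. Lemma~\ref{lem:clt} still applies, because
$C_t\to c$ locally uniformly. At the center $z_j$ of $I_j$, relations
\eqref{eq:exact}, \eqref{eq:lip} and \eqref{eq:tau} give
\[
\hat c_n(z_j)-c(z_j)=\frac1{4j^2}+O_P\Big(\frac{\sqrt k}m+\frac1{\sqrt m}\Big)
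=\frac1{4j^2}+O_P(2^{-j}).
\]
Hence $\|W_n\|_1\to\infty$ in probability along this subsequence.\qed

\begin{thebibliography}{99}

\bibitem[Bingham et~al.(1987)]{BGT1987}
Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987).
\emph{Regular Variation}. Cambridge University Press.

\bibitem[B\"ucher et~al.(2026)]{BCEV2026}
B\"ucher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026).
Empirical tail dependence functions in high dimensions: uniform linearizations
and inference. arXiv:2604.00585.

\bibitem[B\"ucher et~al.(2014)]{BSV2014}
B\"ucher, A., Segers, J. and Volgushev, S. (2014).
When uniform weak convergence fails: empirical processes for dependence
functions and residuals via epi- and hypographs.
\emph{Ann. Statist.} \textbf{42} 1598--1634.

\bibitem[Cs\"org\H{o} and Horv\'ath(1987)]{CH1987}
Cs\"org\H{o}, M. and Horv\'ath, L. (1987).
Approximation of intermediate quantile processes.
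\emph{J. Multivariate Anal.} \textbf{21} 250--262.

\bibitem[de~Haan and Ferreira(2006)]{DF2006}
de~Haan, L. and Ferreira, A. (2006).
\emph{Extreme Value Theory: An Introduction}. Springer.

\bibitem[Draisma et~al.(2004)]{DDFH2004}
Draisma, G., Drees, H., Ferreira, A. and de~Haan, L. (2004).
Bivariate tail estimation: dependence in asymptotic independence.
\emph{Bernoulli} \textbf{10} 251--280.

\bibitem[Einmahl et~al.(2008)]{EKS2008}
Einmahl, J.~H.~J., Krajina, A. and Segers, J. (2008).
A method of moments estimator of tail dependence.
\emph{Bernoulli} \textbf{14} 1003--1026.

\bibitem[Einmahl et~al.(2012)]{EKS2012}
Einmahl, J.~H.~J., Krajina, A. and Segers, J. (2012).
An M-estimator for tail dependence in arbitrary dimensions.
\emph{Ann. Statist.} \textbf{40} 1764--1793.

\bibitem[H\'ajek and R\'enyi(1955)]{HR1955}
H\'ajek, J. and R\'enyi, A. (1955).
Generalization of an inequality of Kolmogorov.
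\emph{Acta Math. Acad. Sci. Hungar.} \textbf{6} 281--283.

\bibitem[Huang(1992)]{H1992}
Huang, X. (1992).
\emph{Statistics of Bivariate Extreme Values}.
Ph.D. thesis, Erasmus University Rotterdam.

\bibitem[Lalancette et~al.(2021)]{LEV2021}
Lalancette, M., Engelke, S. and Volgushev, S. (2021).
Rank-based estimation under asymptotic dependence and independence, with
applications to spatial extremes.
\emph{Ann. Statist.} \textbf{49} 2552--2576. arXiv:2008.03349.

\bibitem[Ledford and Tawn(1996)]{LT1996}
Ledford, A.~W. and Tawn, J.~A. (1996).
Statistics for near independence in multivariate extreme values.
\emph{Biometrika} \textbf{83} 169--187.

\bibitem[Ledford and Tawn(1997)]{LT1997}
Ledford, A.~W. and Tawn, J.~A. (1997).
Modelling dependence within joint tail regions.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{59} 475--499.

\bibitem[Pakes and Pollard(1989)]{PP1989}
Pakes, A. and Pollard, D. (1989).
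Simulation and the asymptotics of optimization estimators.
\emph{Econometrica} \textbf{57} 1027--1057.

\bibitem[Segers(2012)]{S2012}
Segers, J. (2012).
Asymptotics of empirical copula processes under non-restrictive smoothness
assumptions. \emph{Bernoulli} \textbf{18} 764--782.

\bibitem[Shorack and Wellner(1986)]{SW1986}
Shorack, G.~R. and Wellner, J.~A. (1986).
\emph{Empirical Processes with Applications to Statistics}. Wiley.

\bibitem[van~der Vaart(1998)]{V1998}
van~der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[van~der Vaart and Wellner(1996)]{VW1996}
van~der Vaart, A.~W. and Wellner, J.~A. (1996).
\emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Vervaat(1972)]{V1972}
Vervaat, W. (1972).
Functional central limit theorems for processes with positive drift and their
inverses. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{23} 245--253.

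\end{thebibliography}

\end{document}
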